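# A short proof of the endpoint estimate for the Kunze-Stein phenomenon

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Ionescu's theorem that

$$L^{2,1}(G)*L^{2,1}(G)\subseteq L^{2,\infty}(G)$$

for every noncompact connected semisimple Lie group $G$ of real rank one with finite center. The proof uses only the Bruhat decomposition and Tonelli's theorem, and it yields the best constant. The same preliminaries also give Ionescu's bounds for the noncentered maximal operator on the associated symmetric space.

## 1. Introduction

Convolution on a semisimple Lie group satisfies better estimates than Young's inequality predicts. For a connected semisimple group $G$ with finite center and $1\le p<2$, one has

$$L^p(G)*L^2(G)\subseteq L^2(G), \tag{1.1}$$

together with the corresponding bound on the norms. Kunze and Stein [11] discovered this for $\mathrm{SL}(2,\mathbb R)$, and Cowling [1] proved it in general. In real rank one, Cowling, Meda and Setti obtained sharper inclusions between Lorentz spaces $L^{p,q}(G)$ for $1<p<2$ (see [2]). Ionescu [6] then found the endpoint at $p=2$, from which those inclusions follow by interpolation. Our purpose is to give a simpler proof of his result.

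We write $|E|$ for the measure of a set $E$ and $\chi_E$ for its characteristic function. On the Lorentz spaces we use the standard norms (see [12, Chapter V])

$$\|f\|_{L^{2,1}}=\int_0^\infty|\{|f|>\lambda\}|^{1/2}\,d\lambda,\qquad \|f\|_{L^{2,\infty}}=\sup_{0<|H|<\infty}|H|^{-1/2}\int_H|f|.$$

The second is equivalent to $\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|^{1/2}$.

**THEOREM A.** *Let $G$ be a noncompact connected semisimple Lie group with finite center and real rank one. Then $L^{2,1}(G)*L^{2,1}(G)\subseteq L^{2,\infty}(G)$. More precisely, with Haar measure normalized as in Section 2,*

$$\|f_1*f_2\|_{L^{2,\infty}}\le 4\,\|f_1\|_{L^{2,1}}\|f_2\|_{L^{2,1}}, \tag{1.2}$$

*and the constant $4$ is the best possible.*

The inclusion is [6, Theorem A]. The proof given there starts from an explicit formula relating the Iwasawa and Cartan decompositions and an estimate for the kernel of the Abel transform. It then uses a dyadic decomposition and a double nonincreasing rearrangement on $K\times K$, where $K$ is a maximal compact subgroup. Rearrangements on these groups are studied further in [7]. Veca [13] adapted Ionescu's ideas to the isometry group of a homogeneous tree. Kawazoe [8] gave another proof for the Jacobi hypergroup, which covers bi-invariant functions.

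None of these tools is needed here. We slice the first factor of the convolution along right cosets of a minimal parabolic subgroup $P$, and the second factor along left cosets. The interaction of two slices is controlled by a single distribution function, which can be computed exactly. What remains is the volume of an explicit region. We are not aware of an earlier proof along these lines, or of an earlier determination of the constant.

Several ingredients have precedents. Integrating first over cosets of $P$ is the idea behind Herz's majorization principle [5]. Bounding a fiber integral by the smaller of two fiber measures, and later splitting according to a ratio of two masses, are devices from Steps 1 and 2 of [6, Section 5]. The function $\nu$ of Section 2 is the norm function of Knapp and Stein [10].

Our preliminaries also give the second theorem of [6]. Let $X=G/K$ and

$$\mathcal M_2f(\xi)=\sup_{B\ni\xi}\frac1{|B|}\int_B|f|,$$

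where $B$ runs over the balls of $X$ that contain $\xi$.

**THEOREM B.** *For $G$ as in Theorem A, the operator $\mathcal M_2$ maps $L^{2,1}(X)$ boundedly into $L^{2,\infty}(X)$. It is bounded on $L^p(X)$ if and only if $2<p\le\infty$.*

The original proof of Theorem B is already short, and we claim little gain there.

Section 2 contains two lemmas and Section 3 deduces (1.2) from them. These two sections form the complete proof of the convolution estimate. Section 4 proves Theorem B, and Section 5 shows that the constant $4$ cannot be lowered.

The convolution estimate fails in higher rank [6, Section 1]. In our argument the rank enters twice: there are only two Bruhat cells (Lemma 1), and the group $A$ is parametrized by a single character (Lemma 2).

## 2. Preliminaries

The structure theory quoted here can be found in [9, Chapters VI–VIII]. All sets and functions are Borel.

Let $G=KAN$ be an Iwasawa decomposition, so that $\dim A=1$. Let $M$ be the centralizer of $A$ in $K$, which is compact, and let $P=MAN$. Choose $w\in K$ with $waw^{-1}=a^{-1}$ for all $a\in A$. Then $w$ normalizes $MA$ and $w^2\in M$. The group $\overline N=wNw^{-1}$ meets $P$ only in the identity $e$.

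For $b\in P$ let $\Delta(b)$ be the absolute value of the determinant of $\mathrm{Ad}(b)$ on the Lie algebra $\mathfrak n$ of $N$. The character $\Delta$ is trivial on $MN$ and maps $A$ isomorphically onto $(0,\infty)$. It satisfies $\Delta(whw^{-1})=\Delta(h)^{-1}$ for $h\in MA$. We write $u^a=aua^{-1}$ for $u\in N$ and $a\in A$. The map $u\mapsto u^a$ multiplies the Haar measure of $N$ by $\Delta(a)$.

The Bruhat decomposition states that $G$ is the disjoint union of $P$ and $NwP$, and that $(n,b)\mapsto nwb$ is a diffeomorphism of $N\times P$ onto the open set $NwP$. If $u\in N\setminus\{e\}$, then $wuw=(wuw^{-1})w^2$ is not in $P$. Hence

$$wuw=\sigma(u)\,w\,q(u) \tag{2.1}$$

for unique $\sigma(u)\in N$ and $q(u)\in P$, both continuous in $u$. Define

$$\nu(u)=\Delta(q(u))^{1/2},\qquad \nu(e)=0.$$

For example, in $\mathrm{SL}(2,\mathbb R)$ the number $\nu(u)$ is the absolute value of the off-diagonal entry of $u$.

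**LEMMA 1.** *One has $\nu(u^a)=\Delta(a)\nu(u)$, and $\{\nu<1\}$ is a bounded neighborhood of $e$ in $N$. The Haar measure of $N$ can be normalized so that*

$$|\{u\in N:\nu(u)<r\}|=r\qquad\text{for all } r>0. \tag{2.2}$$

*Proof of Lemma 1.* For $u\ne e$ we have

$$wu^aw=a^{-1}(wuw)a=\big(a^{-1}\sigma(u)a\big)\,w\,\big(aq(u)a\big).$$

Thus $q(u^a)=aq(u)a$, which gives the homogeneity of $\nu$.

The map $\mathrm{Ad}(a)$ multiplies each root space in $\mathfrak n$ by a positive power of $\Delta(a)$. So every $u\neq e$ has the form $v^a$ with $v$ in the exponential of the unit sphere of $\mathfrak n$. On this compact set $\nu$ is continuous and positive. It follows that $\{\nu<1\}$ is a bounded neighborhood of $e$, and we may give it measure $1$. Conjugation by $a$ maps it onto $\{\nu<\Delta(a)\}$, which proves (2.2). □

We keep this normalization on the unimodular group $N$. On $MA$ we use the Haar measure $dh$ whose image under $\Delta$ is $dr/r$; this is possible because $M$ is compact. Left and right Haar measures on $P$ are given by

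$$d_lb=\Delta(h)^{-1}\,dn\,dh\quad(b=nh),\qquad\qquad d_rb=\Delta(h)\,dh\,dn\quad(b=hn).$$

We denote the corresponding measures of sets by $|\cdot|_l$ and $|\cdot|_r$. These formulas show that $d_lb$ is invariant under right translation by $N$, and that $\int_P f(qb)\,d_rb=\Delta(q)^{-1}\int_P f(b)\,d_rb$ for $q\in P$.

The Haar measure of $G$ can be normalized so that, for $f\geq0$,

$$\int_Gf(g)\,dg=\int_N\int_Pf(zwb)\,d_rb\,dz=\int_N\int_Pf(bwx)\,d_lb\,dx. \tag{2.3}$$

The first equality is the usual integration formula on the open Bruhat cell [9, Section VIII.4]. The second follows by writing $zwhn=z(whw^{-1})wn$, since $h\mapsto whw^{-1}$ preserves $dh$ and inverts $\Delta$.

For a set $H\subset G$ let

$$R_H(g)=\int_P\chi_H(gb)\,d_rb.$$

By the preceding remarks,

$$R_H(gq)=\Delta(q)^{-1}R_H(g)\quad(q\in P),\qquad\qquad\int_NR_H(yw)\,dy=|H|. \tag{2.4}$$

The distribution function mentioned in the introduction is the following.

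**LEMMA 2.** *For every $u\in N\setminus\{e\}$ and $t>0$,*

$$\big|\{b\in P:R_H(b\,wuw)>t\}\big|_l=\frac{|H|}{t\,\nu(u)^2}.$$

*Proof of Lemma 2.* By (2.1) and (2.4), $R_H(b\,wuw)=\nu(u)^{-2}R_H(b\,\sigma(u)\,w)$. Right translation by $\sigma(u)$ preserves $d_lb$, so we have to measure the set of $b$ with $R_H(bw)>t\nu(u)^2$.

For $b=yh$ with $y\in N$ and $h\in MA$, (2.4) gives $R_H(bw)=\Delta(h)R_H(yw)$. With $r=\Delta(h)$, the measure in question is therefore

$$\int_N\int_0^\infty\chi_{\{rR_H(yw)>t\nu(u)^2\}}\,\frac{dr}{r^2}\,dy=\int_N\frac{R_H(yw)}{t\,\nu(u)^2}\,dy=\frac{|H|}{t\,\nu(u)^2}.\qquad\square$$

## 3. Proof of the convolution theorem

We will show that, for sets $E,F,H\subset G$ of finite measure,

$$I(E,F,H):=\iint_{G\times G}\chi_E(g)\chi_F(g')\chi_H(gg')\,dg\,dg'\le4\,\big(|E|\,|F|\,|H|\big)^{1/2}. \tag{3.1}$$

This implies (1.2). Indeed, writing $|f_i|=\int_0^\infty\chi_{\{|f_i|>\lambda\}}\,d\lambda$, we get

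$$\int_H|f_1|*|f_2|=\int_0^\infty\!\!\int_0^\infty I\big(\{|f_1|>\lambda_1\},\{|f_2|>\lambda_2\},H\big)\,d\lambda_1\,d\lambda_2\le4\,\|f_1\|_{L^{2,1}}\|f_2\|_{L^{2,1}}|H|^{1/2}.$$

In proving (3.1) we may assume that the three sets have positive measure.

*Step 1. Slicing.* For $x,z\in N$ put

$$E_x=\{b\in P:bwx\in E\},\qquad F_z=\{b'\in P:zwb'\in F\},$$

and let $\alpha(x)=|E_x|_l$ and $\beta(z)=|F_z|_r$. By (2.3), $\int_N\alpha=|E|$ and $\int_N\beta=|F|$. The same formula, applied with $g=bwx$ and $g'=zwb'$, gives

$$I(E,F,H)=\int_N\int_N J(x,z)\,dx\,dz,\qquad J(x,z)=\int_{E_x}\int_{F_z}\chi_H(b\,wxzw\,b')\,d_rb'\,d_lb.$$

*Step 2. Integration on $P$.* Suppose that $xz\ne e$, which excludes only a null set. The inner integral in $J(x,z)$ is at most $\beta(z)$, and it is also at most $R_H(b\,wxzw)$. Hence, by Lemma 2,

$$\begin{aligned}
J(x,z)&\le\int_{E_x}\min\big(\beta(z),R_H(b\,wxzw)\big)\,d_lb\\
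&=\int_0^{\beta(z)}\big|\{b\in E_x:R_H(b\,wxzw)>t\}\big|_l\,dt\\
&\le\int_0^{\beta(z)}\min\Big(\alpha(x),\frac{|H|}{t\,\nu(xz)^2}\Big)\,dt.
\end{aligned}$$

The last integral is the area of a region in the plane. Consequently $I(E,F,H)$ is at most the measure of the set

$$\Omega=\Big\{(x,z,s,t)\in N\times N\times\mathbb R^2:\ 0<s<\alpha(x),\ \ 0<t<\beta(z),\ \ \nu(xz)<\Big(\frac{|H|}{st}\Big)^{1/2}\Big\}.$$

*Step 3. Integration on $N$.* Let $\kappa=|F|/|E|$. On the part of $\Omega$ where $t\le\kappa s$, discard the condition $t<\beta(z)$ and integrate first in $z$. By (2.2), this part has measure at most

$$\int_N\int_0^{\alpha(x)}\int_0^{\kappa s}\Big(\frac{|H|}{st}\Big)^{1/2}dt\,ds\,dx=2\,(\kappa|H|)^{1/2}\,|E|.$$

On the part where $s<t/\kappa$, discard the condition $s<\alpha(x)$ and integrate first in $x$. This part has measure at most

$$\int_N\int_0^{\beta(z)}\int_0^{t/\kappa}\Big(\frac{|H|}{st}\Big)^{1/2}ds\,dt\,dz=2\,(|H|/\kappa)^{1/2}\,|F|.$$

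Each bound equals $2(|E||F||H|)^{1/2}$. This proves (3.1), and with it (1.2). □

## 4. Proof of the maximal theorem

We identify subsets of $X$ with right $K$-invariant subsets of $G$, and write $o=eK$. Every point of $X$ is uniquely of the form $ya\cdot o$ with $y\in N$ and $a\in A$. In these coordinates the invariant measure is a constant multiple of $dy\,dr/r^2$, where $r=\Delta(a)$. The volume $V(\tau)$ of a ball of radius $\tau$ is comparable to $\tau^{\dim X}$ for bounded $\tau$, and to $e^{\gamma\tau}$ for $\tau\ge1$, where $\gamma>0$. The constants $c,C$ depend only on $G$ and the metric.

We begin with the reduction used in [6]. Balls of radius at most $1$ are doubling. By the Vitali covering lemma, their contribution to $\mathcal M_2$ is of weak type $(1,1)$, and hence bounded on $L^2$. A ball of radius $\tau\ge1$ containing $\xi$ lies in $B(\xi,2\tau)$, and $V(2\tau)\le CV(\tau)^2$. So the contribution of these balls is at most $C\widetilde{\mathcal M}f$, where

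$$\widetilde{\mathcal M}f(\xi)=\sup_{\tau\ge1}V(\tau)^{-1/2}\int_{B(\xi,\tau)}|f|.$$

It suffices to show that

$$|\{\widetilde{\mathcal M}\chi_E>\lambda\}|\le C\lambda^{-2}|E| \tag{4.1}$$

for all $E\subset X$ and $\lambda>0$. The bound from $L^{2,1}$ to $L^{2,\infty}$ then follows by integrating over the level sets of $|f|$. Marcinkiewicz interpolation with the trivial $L^\infty$ bound for $\mathcal M_2$ gives the $L^p$ bounds for $p>2$.

*Step 1. The slices of a ball.* Put $\Pi(kb)=\Delta(b)^{-1}$ for $k\in K$ and $b\in P$. Since $B(o,\tau)$ is left $K$-invariant, (2.4) shows that $R_{B(o,\tau)}=c\,V(\tau)\,\Pi$.

We need the classical inequality $\Pi(nw)\le1$ for $n\in N$. To recall its proof, give the Lie algebra $\mathfrak g$ of $G$ its usual $K$-invariant inner product, and let $v$ be a unit vector in the line $\bigwedge^{\dim N}\mathfrak n\subset\bigwedge^{\dim N}\mathfrak g$. Then $\Pi(g)=\|\mathrm{Ad}(g)v\|^{-1}$. For $\bar n=w^{-1}nw\in\overline N$, the vector $\mathrm{Ad}(\bar n)v-v$ is a sum of vectors of lower weight, so it is orthogonal to $v$. Thus $\Pi(nw)=\Pi(\bar n)\le1$.

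By left $K$-invariance and (2.1), it follows that

$$\Pi(a^{-1}uw)=\Pi(a\,wuw)=\Delta(a)\,\nu(u)^{-2}\,\Pi(\sigma(u)^aw)\le\Delta(a)\,\nu(u)^{-2}.$$

Now let $\xi=ya\cdot o$, $\psi(n)=R_E(nw)$ and $D=c\,V(\tau)\Delta(a)$. Applying (2.4) to the set $E\cap yaB(o,\tau)$, we obtain

$$|E\cap B(\xi,\tau)|\le\int_N\min\big(R_E(yuw),R_{B(o,\tau)}(a^{-1}uw)\big)\,du\le\int_N\min\big(\psi(yu),D\,\nu(u)^{-2}\big)\,du. \tag{4.2}$$

*Step 2. A pointwise bound.* Let

$$\Psi(y)=\sup_{\delta>0}\frac1\delta\int_{\nu(u)<\delta}\psi(yu)^{2/3}\,du.$$

By Lemma 1, the sets $\{\nu<\delta\}$ are the dilates of a bounded neighborhood of $e$. The Hardy-Littlewood maximal operator on the homogeneous group $N$ is bounded on $L^{3/2}(N)$ [3, Chapter 2]. Hence

$$\int_N\Psi^{3/2}\le C\int_N\psi=C|E|.$$

Following Hedberg [4], we split the last integral in (4.2) at $\nu(u)=\delta$. Where $\nu(u)<\delta$, we bound the minimum by $\psi(yu)^{2/3}(D\nu(u)^{-2})^{1/3}$, and we write the decreasing weight $\nu^{-2/3}\chi_{\{\nu<\delta\}}$ as a superposition of the functions $\chi_{\{\nu<\delta'\}}$. Elsewhere we bound the minimum by $D\nu(u)^{-2}$. By (2.2),

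$$|E\cap B(\xi,\tau)|\le3D^{1/3}\delta^{1/3}\Psi(y)+D/\delta.$$

Take $\delta=D^{1/2}\Psi(y)^{-3/4}$, or let $\delta\to\infty$ if $\Psi(y)=0$. The resulting bound is $4D^{1/2}\Psi(y)^{3/4}$, so that

$$\widetilde{\mathcal M}\chi_E(ya\cdot o)\le C\,\Delta(a)^{1/2}\,\Psi(y)^{3/4}.$$

Integrating $dy\,dr/r^2$ over the set where $Cr^{1/2}\Psi(y)^{3/4}>\lambda$ gives $C^2\lambda^{-2}\int_N\Psi^{3/2}$. This proves (4.1).

It remains to see that the range of exponents is sharp. Let $f=\chi_{B(o,1)}$, and let $\xi$ be at distance $\tau\geq1$ from $o$. The ball of radius $\tau/2+1$ about the midpoint of $o$ and $\xi$ contains both $\xi$ and $B(o,1)$. Thus $\mathcal M_2f(\xi)\ge cV(\tau)^{-1/2}$, and $\mathcal M_2f\notin L^p(X)$ for $p\le2$. □

## 5. The best constant

To finish the proof of Theorem A, we show that (3.1) is asymptotically an equality for suitable sets. Fix a bounded open neighborhood $U=U^{-1}$ of $e$ in $N$. For $a\in A$ put $\varepsilon=\Delta(a)$ and

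$$E_a=\{y\,ha^2\,w\,x:\ x,y\in U,\ h\in MA,\ \Delta(h)>1\}.$$

By (2.3), $|E_a|=\varepsilon^{-2}|U|^2$. In the integral $I(E_a,E_a,E_a)$ substitute

$$g=y\,ha^2\,w\,x,\qquad g'=x^{-1}u^a\,h'a^2\,w\,x',$$

so that

$$dg\,dg'=\varepsilon^{-3}\,dx\,dy\,dx'\,du\,\frac{dh}{\Delta(h)}\,\frac{dh'}{\Delta(h')}.$$

Since $a$ commutes with $MA$ and $aw=wa^{-1}$, we have $gg'=y\,a\,(hwuh'w)\,a^{-1}x'$. For $u\ne e$, (2.1) shows that $hwuh'w=n_1h_1wn_2$, where $n_1,n_2\in N$ and $h_1\in MA$ do not depend on $a$, and

$$\Delta(h_1)=\Delta(h)\,\Delta(h')\,\nu(u)^{-2}.$$

Therefore $gg'=y\,n_1^a\,h_1a^2\,w\,n_2^a\,x'$.

As $\varepsilon\to0$, the elements $u^a$, $n_1^a$ and $n_2^a$ tend to $e$. Hence $g$, $g'$ and $gg'$ all belong to $E_a$ for small $\varepsilon$, provided that

$$x,y,x'\in U,\qquad \Delta(h)>1,\qquad\Delta(h')>1,\qquad 0<\nu(u)^2<\Delta(h)\Delta(h').$$

Fatou's lemma and (2.2) now give

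$$\liminf_{\varepsilon\to0}\ \varepsilon^3\,I(E_a,E_a,E_a)\ge|U|^3\int_1^\infty\!\!\int_1^\infty(rr')^{1/2}\,\frac{dr}{r^2}\,\frac{dr'}{r'^2}=4|U|^3.$$

Since $|E_a|^{3/2}=\varepsilon^{-3}|U|^3$, the constant in (3.1) cannot be lowered. Taking $f_1=f_2=\chi_{E_a}$ shows the same for (1.2). □
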